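\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{pw*}{Petters--Witt Theorem}
\newtheorem*{pm*}{Poincar\'e--Miranda Theorem}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\masses}{\mathcal{M}}
\newcommand{\eqm}{\mathcal{E}}

\begin{document}

\title[Counting Cusps of Gravitational Lenses]{Counting Cusps of Harmonic Maps and Point-Mass Gravitational Lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gravitational lens made of $n$ point masses is described by a harmonic map $z-\overline{r(z)}$, whose critical values form the caustic of the lens. Petters and Witt bounded the number of cusps on the caustic by $12n(n-1)$, and Petters asked whether there is a linear bound, as there is for the number of images. We show that there is not: the maximal number of cusps has order $n^2$, even for equal masses. For large $n$, the minimal number for a generic lens is exactly $2n$, and every even number between the minimum and the maximum occurs. Analogous results hold when $r$ is a polynomial. We also show that a source moving along a line can cross the caustic quadratically many times, and that the caustic can cut the source plane into cubically many regions.
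\end{abstract}
\maketitle

\section{Introduction}

When light from a distant star passes through the gravitational field of intervening masses, an observer may see several images of the star. As the star moves, images appear and disappear in pairs, and at those moments the star brightens sharply. The positions of the star at which this happens form a curve, called the caustic. For a generic lens it consists of smooth arcs joined at cusps. We refer to \cite{PLW} and \cite{PETTERS} for the physical background.

Suppose that positive masses $\sigma_1,\ldots,\sigma_n$ lie at distinct points $z_1,\ldots,z_n$ of the lens plane $\C$. The images of a source at $w$ are the solutions of $\eta(z)=w$, where
\begin{equation}\label{LENS MAP}
\eta(z)=z-\overline{r(z)},\qquad r(z)=\sum_{j=1}^n\frac{\sigma_j}{z-z_j}.
\end{equation}
We call $\eta$ the \emph{lens map}, and we will also study it when $r$ is a polynomial. In both cases we write $g=-r'$. The Jacobian of $\eta$ is $1-|g|^2$, so the \emph{critical curve} is $\Gamma=\{|g|=1\}$ and the \emph{caustic} is $\eta(\Gamma)$.

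The number of images is well understood. Elimination gives the quadratic bound $n^2+1$ \cite{WITT}, but the true maximum is linear. Khavinson and \'Swi\c{a}tek \cite{KS} proved the bound $3n-2$ for polynomials of degree $n\ge2$. Khavinson and Neumann \cite{KN} proved the bound $5n-5$ for rational functions, and it is attained by lenses constructed by Rhie \cite{RHIE}. Bleher, Homma, Ji, and Roeder \cite{BHJR} showed that the numbers of images produced by generic lenses are exactly $n+1,n+3,\ldots,5n-5$. Recently, Lundberg, Rosen, and Zhang \cite{LRZ} obtained a linear bound for all polynomials in $z$ and $\bar z$ that have fixed degree in $\bar z$ and finitely many zeros.

Much less is known about the caustic. Two equal masses generically produce $6$, $8$, or $10$ cusps \cite{SW}, and Dan\v{e}k and Heyrovsk\'y \cite{DH} developed methods for following the number of cusps through parameter space. In 1996, Petters and Witt \cite{PW} proved that $n$ masses produce at most $12n(n-1)$ cusps. Petters \cite[p.~1399]{PETTERS} asked whether this quadratic bound, too, can be replaced by a linear one. S\`ete and Zur \cite[Section 6]{SZ} single out the count of cusps as an important open problem, and Keeton, Lundberg, and Perry \cite{KLP} reported in 2023 that there had apparently been no progress on it. We will answer Petters' question in the negative.

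Near a point of $\Gamma$, choose a branch $\phi=g^{-1/2}$. Cusps arise from the solutions of the \emph{cusp system}
\begin{equation}\label{CUSP SYSTEM}
\log|\phi(z)|=0,\qquad \Imag \phi'(z)=0,
\end{equation}
which do not depend on the branch. A solution of a system of two real equations is \emph{simple} if the Jacobian of the system is non-zero there. A simple solution of \eqref{CUSP SYSTEM} is a \emph{cusp}, and $c(r)$ denotes the number of cusps. We call $r$ \emph{stable} if all solutions of \eqref{CUSP SYSTEM} are simple. This is the usual condition of local stability, under which the only singularities of $\eta$ are folds and cusps; see Section~\ref{SEMIALGEBRAIC}.

As in \cite{BHJR}, let $\poly_n\cong(\C\setminus\{0\})\times\C^n$ be the space of polynomials of degree $n$. For a parameter space $X$, let $SX(k)$ be the set of stable $r\in X$ with $c(r)=k$, and let $C(X)$ be the largest $k$ for which $SX(k)$ is non-empty. Our bounds involve the constant
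\begin{equation*}
\alpha=\frac{(1+\rho_0)^2}{\pi^2}=0.1656\ldots,\qquad\text{where }\rho_0=0.2784\ldots\text{ solves }\rho_0e^{1+\rho_0}=1.
\end{equation*}

\begin{thm}\label{THM POLYNOMIAL}
Let $n\ge6$. Then
\begin{equation*}
\alpha n^2-4n\le C(\poly_n)\le 10n^2.
\end{equation*}
The set $S\poly_n(k)$ is open, and it is non-empty exactly for $k=n+1,n+3,\ldots,C(\poly_n)$. The unstable polynomials lie in a proper real algebraic subset of $\poly_n$.
\end{thm}

For the physical problem, let $\masses_n\subset(\C\times\mathbb{R}_+)^n$ be the space of configurations of $n$ positive masses at distinct points. Let $\eqm_n\subset\C^n$ be the space of those in which every mass equals $1$. We use the letter $r$ both for a configuration and for its function \eqref{LENS MAP}. Our main result is the following.

\begin{thm}\label{THM PHYSICAL}
Let $n\ge8$. Then
\begin{equation*}
2\alpha n^2-8n\le C(\masses_n)\le 12n(n-1)\qquad\text{and}\qquad C(\eqm_n)\ge \alpha n^2-4n.
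\end{equation*}
Let $X$ be $\masses_n$ or $\eqm_n$. The unstable lenses lie in a proper real algebraic subset of $X$, and each $SX(k)$ is open. For all sufficiently large $n$, the set $SX(k)$ is non-empty exactly for
\begin{equation*}
k=2n,\,2n+2,\,\ldots,\,C(X).
\end{equation*}
\end{thm}

The upper bound here is that of Petters and Witt, which therefore has the correct order of growth.

The same method shows that the caustic can be complicated in two further ways. A \emph{crossing} of a line $\{\Real(\lambda w)=b\}$, $\lambda\neq0$, in the source plane is a simple solution of the system $|g|=1$, $\Real(\lambda\eta)=b$. At the image of a crossing, a smooth arc of the caustic meets the line transversally. A point source moving along the line has a spike in its light curve there.

\begin{thm}\label{THM SOURCE}
Let $n\ge8$.
\begin{enumerate}
\item There are a stable lens in $\eqm_n$ and a line with at least $\alpha n^2-4n$ crossings, occurring at distinct points of the line. For any lens in $\masses_n$, every line has at most $4n(2n+1)$ crossings.
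\item Let $N=\lfloor (n-2)/60\rfloor$. There is a stable lens in $\eqm_n$ whose caustic divides the source plane into at least $N^2(N-1)/2$ regions.
\end{enumerate}
\end{thm}

\begin{rmk*}
We do not determine the best constants in the quadratic bounds. For the number of regions, B\'ezout's Theorem gives only $O(n^4)$, and we do not know the true order.
\end{rmk*}

The idea of the construction is as follows. A cusp is a point where $\Gamma$ is tangent to the kernel of $d\eta$. We make $g$ very close to $-1$ on a large region, so that this kernel is almost horizontal. We then need a critical curve with about $n$ almost horizontal branches, each of which oscillates about $n$ times. The partial sums of the exponential series provide one.

\subsection{Structure of the Paper}
Section~\ref{SEMIALGEBRAIC} uses semialgebraic geometry to show that stable maps are generic and that the possible numbers of cusps have no large gaps. In Section~\ref{ARGUMENT}, the Argument Principle gives the parity of the number of cusps and a lower bound for it. Section~\ref{POLYNOMIAL} contains the main construction and the proof of Theorem~\ref{THM POLYNOMIAL}. In Section~\ref{PHYSICAL}, we transfer the construction to positive masses and prove Theorem~\ref{THM PHYSICAL}. Theorem~\ref{THM SOURCE} is proved in Section~\ref{SOURCE}.

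\section{Unstable Lens Maps and Semialgebraic Geometry}\label{SEMIALGEBRAIC}

In this section, $X$ denotes $\poly_n$ with $n\ge6$, or one of $\masses_n$, $\eqm_n$ with $n\ge8$. Each is a connected, open, semialgebraic subset of a Euclidean space.

\begin{prop}\label{GENERIC}
The sets $SX(k)$ are open, and the unstable elements of $X$ lie in a proper real algebraic subset. If $k<k'$ are consecutive values of $c$ on the stable elements, then $k'-k\le2$.
\end{prop}

We first recall the meaning of \eqref{CUSP SYSTEM}; equivalent conditions appear in \cite{WITT} and \cite{DH}. On $\Gamma$ we have $\bar g=\phi^2$, so
\begin{equation*}
d\eta(v)=v+\phi^2\bar v=2\phi\,\Real(\bar\phi v).
\end{equation*}
Where $\phi'\ne0$, we may parameterize $\Gamma$ by $\phi(z(t))=e^{it}$. Then $z'(t)=i\phi/\phi'$ and
\begin{equation}\label{VELOCITY}
\frac{d}{dt}\eta(z(t))=2e^{it}\,\frac{\Imag\phi'}{|\phi'|^2}.
\end{equation}
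Thus, where $\Imag\phi'\neq0$, the caustic is a smooth arc with direction $\phi$. These are the fold points. At a simple zero of $\Imag\phi'(z(t))$, it has an ordinary semicubical cusp.

For holomorphic $A$ and $B$, the Jacobian of $(\Real A,\Imag B)$ is $\Real(\overline{A'}B')$. At a solution of \eqref{CUSP SYSTEM}, the Jacobian of the system is therefore
\begin{equation}\label{JACOBIAN}
\phi'\,\Real(\phi\phi'').
\end{equation}
Write $D=(i\phi/\phi')\,d/dz$, which acts as $d/dt$ along $\Gamma$.

\begin{defn}
A solution of \eqref{CUSP SYSTEM} is \emph{double} if it satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\phi'\ne0$, $\Real(\phi\phi'')=0$, and $\Imag(D^2\phi')\ne0$;
\item[(b)] $\phi'=0$ and $\Real(\phi\phi'')\ne0$.
\end{itemize}
\end{defn}

These are the swallowtail and beak-to-beak points.

\begin{lem}\label{DOUBLE}
A double solution for $r_0\in X$ has a neighborhood that contains at most two solutions for every $r$ close to $r_0$.
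\end{lem}

\begin{proof}
In case (a), the equation $\log|\phi|=0$ defines a smooth arc, along which $\Imag\phi'$ has non-zero second derivative.

In case (b), we have $\phi''\ne0$, so $\Imag\phi'=0$ defines a smooth arc with real parameter $s=\phi'$. Along it,
\begin{equation*}
\frac{d}{ds}\log|\phi|=s\,\Real\frac{1}{\phi\phi''}.
\end{equation*}
Hence $\log|\phi|$ has non-zero second derivative at $s=0$.

In both cases, the arc and the non-vanishing of the second derivative persist when $r_0$ is perturbed. The claim follows from Rolle's Theorem.
\end{proof}

Let $J^kg(a)=(g(a),\ldots,g^{(k)}(a))\in\C^{k+1}$.

\begin{lem}\label{SUBMERSION}
Let $a\ne b$ be points that are not poles of $r_0\in X$. The maps $r\mapsto J^3g(a)$ and $r\mapsto(J^2g(a),J^2g(b))$ are submersions at $r_0$.
\end{lem}

\begin{proof}
For $X=\poly_n$, the function $g$ is an arbitrary polynomial of degree $n-1\ge5$, and the lemma follows from Hermite interpolation.

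In the other cases, we vary only the positions $z_j$. Both maps are holomorphic in these variables, and $\partial g^{(k)}(a)/\partial z_j$ equals $\sigma_j(a-z_j)^{-3-k}$ times a non-zero constant depending only on $k$. If the second map were not a submersion, some non-zero function
\begin{equation*}
F(\zeta)=\sum_{k=0}^2\left(\frac{A_k}{(a-\zeta)^{3+k}}+\frac{B_k}{(b-\zeta)^{3+k}}\right)
\end{equation*}
would vanish at $z_1,\ldots,z_n$. It also vanishes to order at least three at infinity, so it would have at least $n+3\ge11$ zeros. This is impossible, since its degree is at most $10$. For the first map, the corresponding function has degree at most $6$, and the same argument applies.
\end{proof}

We use the following facts from \cite[Chapter 2]{BCR}. A projection of a semialgebraic set is semialgebraic and has no larger dimension. The closure and the Zariski closure of a semialgebraic set have the same dimension as the set. Every semialgebraic set is a finite union of smooth submanifolds. All dimensions below are real.

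\begin{proof}[Proof of Proposition~\ref{GENERIC}]
As $r$ varies near a given element of $X$, the critical curves stay in a fixed compact set away from the poles. The Implicit Function Theorem then shows that each $SX(k)$ is open.

By \eqref{JACOBIAN}, the $2$-jets of $\phi$ at non-simple solutions form a semialgebraic set of codimension $3$. Next, $D^2\phi'$ equals $-\phi^2\phi'''/(\phi')^2$ plus terms that do not involve $\phi'''$. Hence the $3$-jets at solutions that are neither simple nor double form a semialgebraic set of codimension $4$. The passage from jets of $\phi$ to jets of $g=\phi^{-2}$ is a rational local diffeomorphism, so the same statements hold for jets of $g$.

By Lemma~\ref{SUBMERSION}, the pairs $(r,a)$ for which $a$ is a non-simple solution have codimension at least $3$ in $X\times\C$. Their projection to $X$ is the set of unstable elements. It has codimension at least $1$, and so does its Zariski closure. In particular, stable elements are dense.

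Similarly, the pairs $(r,a)$ for which $a$ is a solution that is neither simple nor double have codimension at least $4$ in $X\times\C$. The triples $(r,a,b)$ for which $a\neq b$ are both non-simple solutions have codimension at least $6$ in $X\times\C^2$. Let $Y$ be the closure in $X$ of the union of the projections of these two sets. It has codimension at least $2$, so $X\setminus Y$ is connected and dense.

For $r_0\in X\setminus Y$, all solutions of \eqref{CUSP SYSTEM} are simple, except possibly for one double solution. By Lemma~\ref{DOUBLE},
\begin{equation}\label{JUMP}
c(r_0)\le c(r)\le c(r_0)+2\quad\text{for all stable $r$ near $r_0$.}
\end{equation}
Suppose that $k<k'$ are consecutive values with $k'-k\ge3$. Let $X_-$ consist of the points of $X\setminus Y$ near which all stable $r$ satisfy $c(r)\le k$. Define $X_+$ in the same way, using $c(r)\ge k'$. These sets are open, disjoint, and non-empty, and they cover $X\setminus Y$ by \eqref{JUMP}. This contradicts connectedness.
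\end{proof}

\section{Cusps and the Argument Principle}\label{ARGUMENT}

It is convenient to use the single-valued function
\begin{equation*}
\Psi=\frac{(g')^2}{g^3}=4(\phi')^2.
\end{equation*}
The system \eqref{CUSP SYSTEM} says that $|g|=1$ and $\Psi\in[0,\infty)$. Since $\Imag\Psi=8\Real\phi'\,\Imag\phi'$, the cusps are the simple solutions of $|g|=1$, $\Imag\Psi=0$ at which $\Psi>0$.

Let $r$ be stable. Then $g'\ne0$ on $\Gamma$, so $\Gamma$ is a finite union of disjoint analytic Jordan curves. Orient each component $\gamma$ so that $\arg g$ increases; the set $\{|g|<1\}$ is then on its left. Let $d_\gamma\ge1$ be the winding number of $g$ along $\gamma$. Put $e_\gamma=1$ if $\gamma$ runs counterclockwise and $e_\gamma=-1$ otherwise. In the polynomial case, the following count appears in work of Khavinson, Lee, and Saez \cite{KLS}.

\begin{lem}\label{SIGNED}
The cusps on $\gamma$ can be given signs $\pm1$ whose sum is $d_\gamma+2e_\gamma$.
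\end{lem}

\begin{proof}
The vector $\tau=ig/g'$ is a positively oriented tangent vector to $\gamma$, so it winds $e_\gamma$ times around the origin. Hence $g\tau^2=-1/\Psi$ winds $d_\gamma+2e_\gamma$ times. It meets the negative real axis exactly at the cusps, and it does so transversally. Give each cusp the sign of that intersection.
\end{proof}

The parity statement for lenses in the next proposition is well known \cite{PLW}. The nodal set used in the proof is part of the ``cusp curve'' of \cite{DH}.

\begin{prop}\label{LOWER BOUND}
Let $n\ge2$.
\begin{enumerate}
\item If $p\in\poly_n$ is stable, then $c(p)\equiv n+1\pmod 2$ and $c(p)\ge n+1$.
\item If $r\in\masses_n$ is stable, then $c(r)$ is even and $c(r)\ge2n$.
\end{enumerate}
\end{prop}

\begin{proof}
The sum of all $d_\gamma$ is the degree of $g$. This is $n-1$ in the first case and $2n$ in the second, so Lemma~\ref{SIGNED} gives both congruences. For a polynomial, the Maximum Principle gives $|g|<1$ inside every $\gamma$. Thus every $e_\gamma$ equals $1$, which proves (1).

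For (2), let $U$ be a component of $\{|g|>1\}$, with the poles included. It is bounded because $g(\infty)=0$. Suppose that $U$ contains $k$ masses and has $h$ holes; by the Maximum Principle, $k\ge1$. The boundaries of the various components are disjoint, so it suffices to find $2k$ cusps on $\partial U$.

By the Argument Principle, the numbers $d_\gamma$ for $\gamma\subset\partial U$ add up to $2k$. The outer boundary curve has $e_\gamma=-1$, and the other $h$ have $e_\gamma=1$. The signs of the cusps on $\partial U$ therefore add up to $2k+2h-2$. This settles the case $h\ge1$.

Now suppose that $h=0$. The zeros of $1/g$ in the simply connected domain $U$ are the $k$ masses, and they are double. Hence $\phi$ has a holomorphic branch near $\overline U$. At a mass, $g=\sigma_j(z-z_j)^{-2}+O(1)$, so
\begin{equation*}
\phi(z)=\pm\sigma_j^{-1/2}(z-z_j)+O\bigl((z-z_j)^3\bigr).
\end{equation*}
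Because $\sigma_j>0$, the harmonic function $v=\Imag\phi'$ vanishes at $z_j$ together with its gradient.

The zeros of $v$ on $\partial U$ are the cusps, and the tangential derivative of $v$ is non-zero at each of them. So $v$ is not identically zero, and its zero set in $\overline U$ is a finite graph whose vertices of degree one are exactly these cusps. The graph has no isolated points and no cycles, by the Maximum Principle. Each of the $k$ masses is a vertex of degree at least four. A forest with $k\geq 1$ such vertices has at least $2k+2$ leaves, which completes the proof.
\end{proof}

\section{Polynomial Case}\label{POLYNOMIAL}

Given a polynomial $F$ and a small $\epsilon>0$, put
\begin{equation}\label{ANSATZ}
p(z)=z-\epsilon F(z).
\end{equation}
Then $g=-(1-\epsilon F')$. On a fixed compact set we may take $\phi=i(1-\epsilon F')^{-1/2}$, so that $\phi'=\frac{i\epsilon}{2}F''(1-\epsilon F')^{-3/2}$. Consequently, as $\epsilon\to0$,
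\begin{equation}\label{LIMIT}
\frac2\epsilon\log|\phi|\to\Real F',\qquad \frac2\epsilon\Imag\phi'\to\Real F'',
\end{equation}
uniformly with all derivatives on compact sets. We thus want $\Real F'$ and $\Real F''$ to have many common zeros that survive perturbation. We will use
\begin{equation*}
E_N(z)=\sum_{k=0}^N\frac{z^k}{k!},\qquad E_N'=E_{N-1}=E_N-\frac{z^N}{N!}.
\end{equation*}
The common zeros of $\Real E_N$ and $\Real E_{N-1}$ are the zeros of $\Real E_N$ on the rays $\Real z^N=0$. Reducing a harmonic system to a family of rays is a device due to Wilmshurst \cite{WILMSHURST}. To keep the zeros under perturbation we use the following classical fact.

\begin{pm*}
Let $f_1$ and $f_2$ be continuous real functions on a closed rectangle. Suppose that $f_1$ is positive on one side and negative on the opposite side, and that the same is true of $f_2$ for the other two sides. Then $f_1$ and $f_2$ have a common zero.
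\end{pm*}

\begin{lem}\label{SZEGO}
For each $N\ge1$, there are a closed disk $K$ and a number $\delta>0$ with the following property. If $A$ and $B$ are continuous real functions on $K$ with $|A-\Real E_N|<\delta$ and $|B-\Real E_{N-1}|<\delta$, then $A$ and $B$ have at least $\alpha N^2-3N$ common zeros.
\end{lem}

\begin{proof}
For each $\theta$, the function $t\mapsto te^{1-t\cos\theta}$ increases on $[0,1]$ from $0$ to a value at least $1$. Let $\rho(\theta)\in(0,1]$ be the point where it equals $1$. The points $\rho(\theta)e^{i\theta}$ form the Szeg\H{o} curve \cite{SZEGO}.

Let $z=N\zeta$, where $\zeta=te^{i\theta}$ and $0\le t\le\rho(\theta)$. Then $|\zeta|\le1$ and $|\zeta e^{-\zeta}|\le e^{-1}$. As observed by Buckholtz \cite{BUCKHOLTZ}, this gives
\begin{equation*}
\bigl|1-e^{-z}E_N(z)\bigr|=\Bigl|e^{-N\zeta}\sum_{k>N}\frac{N^k\zeta^k}{k!}\Bigr|\le|\zeta e^{-\zeta}|^N\sum_{k>N}\frac{N^k}{k!}<1.
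\end{equation*}
Thus $\Real(e^{-z}E_N(z))>0$. If, in addition, $|\Imag z|=k\pi$ for an integer $k$, then $e^{-z}$ is real with sign $(-1)^k$, and so $\Real E_N(z)$ has sign $(-1)^k$. It follows that $\Real E_N$ changes sign at least $\lfloor Nh(\theta)/\pi\rfloor$ times along the ray $\arg z=\theta$, where $h(\theta)=\rho(\theta)|\sin\theta|$.

We add these numbers over the $2N$ rays on which $\Real z^N=0$. Their angles are $\theta_j=(j+\frac12)\pi/N$ for $0\le j<2N$. Since $\cos\theta=(1+\log\rho)/\rho$, the function $\rho$ decreases from $1$ to $\rho_0$ on $[0,\pi]$, and
\begin{equation*}
\int_0^{2\pi}h(\theta)\,d\theta=2\int_{\rho_0}^1\frac{-\log\rho}{\rho}\,d\rho=(\log\rho_0)^2=(1+\rho_0)^2=\pi^2\alpha.
\end{equation*}
On $[0,2\pi]$, the functions $\rho$ and $|\sin\theta|$ have total variation at most $2$ and $4$, so $h$ has total variation at most $6$. The value of a function at the midpoint of an interval differs from its mean there by at most half of its variation there. Hence $\sum_jh(\theta_j)\ge \pi\alpha N-3$. The total number of sign changes on the $2N$ rays is therefore at least
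\begin{equation*}
\frac N\pi(\pi\alpha N-3)-2N\ge\alpha N^2-3N.
\end{equation*}

On each ray, $\Real E_N$ is a polynomial in $|z|$ with value $1$ at the origin, so these sign changes occur at isolated non-zero points. Surround them by disjoint, thin polar rectangles on which $\Real E_N$ has opposite strict signs on the two circular sides. The function $\Real E_N-\Real E_{N-1}=\Real z^N/N!$ has opposite strict signs on the two radial sides. Let $K$ contain all of the rectangles. For small $\delta$, the Poincar\'e--Miranda Theorem applies to $A$ and $A-B$ in each of them.
\end{proof}

\begin{prop}\label{QUADRATIC}
For $n\ge6$, there is a stable $p\in\poly_n$ with $c(p)\ge\alpha(n-1)^2-3(n-1)$.
\end{prop}

\begin{proof}
Take $F=E_n$ in \eqref{ANSATZ}, so that $F'=E_{n-1}$ and $F''=E_{n-2}$. By \eqref{LIMIT}, we can fix $\epsilon$ so small that Lemma~\ref{SZEGO}, with $N=n-1$, applies to
\begin{equation*}
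A=\frac2\epsilon\log|\phi|,\qquad B=\frac2\epsilon\Imag\phi'.
\end{equation*}
With this $\epsilon$, it also applies to the functions $A$ and $B$ formed from any polynomial sufficiently close to $p$. By Proposition~\ref{GENERIC}, we can choose such a polynomial to be stable. Every common zero of $A$ and $B$ is then a cusp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM POLYNOMIAL}]
The lower bound follows from Proposition~\ref{QUADRATIC}, since $2\alpha<1$. The cusps are simple common zeros of the real polynomials $|g|^2-1$ and $\Imag\bigl((g')^2\bar g^3\bigr)=|g|^6\Imag\Psi$. These have degrees less than $2n$ and $5n$, so B\'ezout's Theorem gives $C(\poly_n)\le10n^2$.

For $p=-z^n/n$, the curve $\Gamma$ is the unit circle and $\Psi=(n-1)^2z^{-n-1}$. This polynomial is stable and has exactly $n+1$ cusps. By Proposition~\ref{LOWER BOUND}, no smaller number occurs, and all numbers that occur have the same parity. Proposition~\ref{GENERIC} gives the remaining statements.
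\end{proof}

\section{Physical Case}\label{PHYSICAL}

We use the following upper bound from \cite{PW}.

\begin{pw*}
A stable lens $r\in\masses_n$ has at most $12n(n-1)$ cusps.
\end{pw*}

For $\lambda>0$, replacing each $(z_j,\sigma_j)$ by $(\lambda z_j,\lambda^2\sigma_j)$ replaces $\eta(z)$ by $\lambda\eta(z/\lambda)$. Thus any lens with equal masses can be rescaled to an element of $\eqm_n$ with a similar caustic. Note also that adding a constant to $r$ does not change $g$.

The next lemma allows us to reproduce polynomials with positive masses. Its first part is a simple case of approximation by logarithmic derivatives of polynomials, for which see Korevaar \cite{KOREVAAR}. Its second part uses the classical correspondence between finite Blaschke products and positive atomic measures.

\begin{lem}\label{APPROXIMATION}
Let $n\ge2$.
\begin{enumerate}
\item Every $p\in\poly_{n-1}$ is a locally uniform limit on $\C$ of lenses $r\in\masses_n$ with equal masses.
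\item Every $p\in\poly_n$ is a locally uniform limit on $\C$ of functions $r_L+b_L$ as $L\to\infty$. Here $b_L$ is a constant, and $r_L\in\masses_n$ has all of its masses on the line $\Imag z=-L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q$ be a primitive of $p$. For large $t>0$, the polynomial $Q+t$ has $n$ distinct roots $z_j$, and
\begin{equation*}
\sum_{j=1}^n\frac{t}{z-z_j}=\frac{tQ'(z)}{t+Q(z)}=\frac{p(z)}{1+Q(z)/t}.
\end{equation*}
This tends to $p(z)$ as $t\to\infty$.

(2) Take $L$ so large that all zeros of $p$ lie above the line $\ell=\{\Imag z=-L\}$. The reflection in $\ell$ is $z\mapsto\bar z-2iL$. Consider the polynomial $p^*(z)=\overline{p(\bar z-2iL)}$. For $|\omega|=1$, the function $B=\omega p/p^*$ has degree $n$, and it satisfies $|B|<1$ above $\ell$ and $|B|>1$ below $\ell$. For $T>0$, the function
\begin{equation*}
s=-iT\,\frac{1+B}{1-B}
\end{equation*}
therefore has degree $n$, negative imaginary part above $\ell$, and positive imaginary part below $\ell$. It follows that its finite poles lie on $\ell$, are simple, and have positive residues. If $B(\infty)\ne1$, then there are $n$ of them, and $r_L=s-s(\infty)$ belongs to $\masses_n$.

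Define $T$ and $\omega$ by $-2iT\omega=e^{i\beta}p^*(0)$, where $\beta\in[0,1/L]$ is chosen so that $B(\infty)\ne1$. Then
\begin{equation*}
s(z)+iT=\frac{e^{i\beta}p^*(0)}{p^*(z)-\omega p(z)}\,p(z).
\end{equation*}
As $L\to\infty$, we have $p^*(0)\to\infty$, and $p^*(z)/p^*(0)\to1$ locally uniformly. Hence $s+iT\to p$.
\end{proof}

We next show that Proposition~\ref{LOWER BOUND} is sharp. We use regular polygons, whose images were counted in \cite{MPW}.

\begin{prop}\label{POLYGON}
For all sufficiently large $n$, the lens with mass $5/n^2$ at each $n$-th root of unity is stable and has exactly $2n$ cusps.
\end{prop}

\begin{proof}
Here $r(z)=\frac5n\,z^{n-1}/(z^n-1)$. With $\zeta=z^n$, we have $z^2g(z)=G_n(\zeta)$, where
\begin{equation*}
G_n(\zeta)=\frac{5\zeta}{(\zeta-1)^2}\left(1+\frac{\zeta-1}{n}\right).
\end{equation*}
Both $|g|$ and $\Psi$ are functions of $\zeta$:
\begin{equation*}
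|g|=|\zeta|^{-2/n}|G_n(\zeta)|,\qquad
\frac{\Psi}{n^2}=\frac{1}{G_n(\zeta)}\left(\frac{\zeta G_n'(\zeta)}{G_n(\zeta)}-\frac2n\right)^2.
\end{equation*}
For $n\ge20$, the first formula shows that $|g|<1$ when $|\zeta|\le1/100$ or $|\zeta|\ge100$, and that $|g|>1$ when $|\zeta-1|\le1/10$. So the solutions of the cusp system lie in a fixed compact subset of $\C\setminus\{0,1\}$ in the $\zeta$-plane.

Put $u=\zeta+\zeta^{-1}-2$. On that compact set,
\begin{equation*}
|g|\to\frac{5}{|u|},\qquad \frac{\Psi}{n^2}\to\frac{(\zeta+1)^2}{5\zeta}=\frac{u+4}{5}
\end{equation*}
as $n\to\infty$, with all derivatives. The limiting conditions $|u|=5$ and $u+4\in[0,\infty)$ force $u=5$. This gives two values of $\zeta$. At both of them $du/d\zeta\ne0$, so they are simple solutions of $|u|=5$, $\Imag u=0$.

For large $n$, the cusp system thus has exactly two solutions in $\zeta$, both simple. Each corresponds to $n$ simple solutions in $z$.
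\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM PHYSICAL}]
Let $p\in\poly_{n-1}$ be given by Proposition~\ref{QUADRATIC}. Its cusps are simple solutions of \eqref{CUSP SYSTEM}, so they persist for the lenses of Lemma~\ref{APPROXIMATION}(1) that are close enough to $p$. Rescale such a lens to lie in $\eqm_n$. By Proposition~\ref{GENERIC}, an arbitrarily small perturbation makes it stable, and this again preserves the cusps. Since $4\alpha<1$,
\begin{equation*}
C(\eqm_n)\ge\alpha(n-2)^2-3(n-2)\ge\alpha n^2-4n.
\end{equation*}

Now let $p\in\poly_n$ be stable with $c(p)=C(\poly_n)$, and apply Lemma~\ref{APPROXIMATION}(2). For large $L$, the lens $r_L$ has a cusp near each cusp of $p$, and these all lie above the line $\Imag z=-L$. The masses lie on that line, so $g(\bar z-2iL)=\overline{g(z)}$. Hence the mirror images of these cusps are also cusps. Perturbing $r_L$ to a stable lens gives
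\begin{equation*}
C(\masses_n)\ge2C(\poly_n)\ge2\alpha n^2-8n.
\end{equation*}
The upper bound is the Petters--Witt Theorem.

By Proposition~\ref{LOWER BOUND}, a stable lens has an even number of cusps, and at least $2n$ of them. By Proposition~\ref{POLYGON} and rescaling, the value $2n$ occurs in $\eqm_n$, and hence in $\masses_n$, for large $n$. Proposition~\ref{GENERIC} shows that no even number between $2n$ and $C(X)$ is omitted. It also gives the statements about openness and unstable lenses.
\end{proof}

\begin{rmk*}
The proof shows that collinear masses can already produce at least $2\alpha n^2-8n$ cusps. Quadratic growth also persists for any fixed external shear $\gamma\in\C$ and any fixed convergence $\kappa\ne1$, for which the lens map is $(1-\kappa)z+\gamma\bar z-\overline{r(z)}$. Indeed, if Lemma~\ref{APPROXIMATION}(1) is applied to $(1-\kappa)p(z)+\bar\gamma z$, then this map tends to $(1-\kappa)(z-\overline{p(z)})$.
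\end{rmk*}

\section{The Source Plane}\label{SOURCE}

For both parts of Theorem~\ref{THM SOURCE}, we first construct a polynomial of degree $m=n-1$. With $z=x+iy$, the lens map of the polynomial \eqref{ANSATZ} is
\begin{equation}\label{ETA}
\eta(z)=\epsilon\Real F(z)+i\bigl(2y-\epsilon\Imag F(z)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM SOURCE}(1)]
Take $F=E_m$. By \eqref{LIMIT} and \eqref{ETA}, we can fix $\epsilon$ so small that Lemma~\ref{SZEGO}, with $N=m$, applies to
\begin{equation*}
A=\frac{\Real\eta-b}{\epsilon},\qquad B=\frac2\epsilon\log|\phi|
\end{equation*}
for all small real $b$ and all polynomials close to $p$. Replace $p$ by a nearby stable polynomial, and let $b$ be a small regular value of the restriction of $\Real\eta$ to $\Gamma$. Then the line $\Real w=b$ has at least $\alpha m^2-3m\ge\alpha n^2-4n$ crossings.

Suppose that two of these crossings, $a$ and $a'$, have the same image. Choose a polynomial $H$ of degree at most three with
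\begin{equation*}
H(a)=H'(a)=H'(a')=0,\qquad H(a')=i.
\end{equation*}
For small real $t\ne0$, the points $a$ and $a'$ are still crossings for $p+tH$, and their images differ by $it$. The other crossings persist, and images that were distinct remain distinct. After finitely many such steps, all of the images are distinct.

Crossings with distinct images persist under small perturbations. We may therefore apply Lemma~\ref{APPROXIMATION}(1), rescale, and pass to a stable lens in $\eqm_n$, as in the proof of Theorem~\ref{THM PHYSICAL}.

For the upper bound, let $q(z)=\prod_j(z-z_j)$. The crossings are simple common zeros of the real polynomials $|q|^4(1-|g|^2)$ and $|q|^2(\Real(\lambda\eta)-b)$. These have degrees $4n$ and $2n+1$, and B\'ezout's Theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM SOURCE}(2)]
We may assume that $N\ge2$. We will construct $N$ arcs of the caustic such that any two of them cross at least $N$ times.

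Put $\delta=e^{-20N}$, and let $F$ be the Taylor polynomial of degree $m\ge60N+1$ of $e^{iz}+\delta e^z$. We work in the disjoint rectangles
\begin{equation*}
R_k=\{|x-2\pi k|\le1,\ 0\le y\le\pi N\},\qquad k=1,\ldots,N.
\end{equation*}
On them, $x\le7N$ and $|z|\le8N$. Since $l!\ge(l/e)^l$ and $8e/60<1/e$, the Taylor remainder and its first two derivatives are bounded there by
\begin{equation*}
2\sum_{l\ge60N}\frac{(8N)^l}{l!}\le2\sum_{l\ge60N}e^{-l}<\delta.
\end{equation*}
Thus $u=\Real F$ differs from $e^{-y}\cos x+\delta e^x\cos y$ by less than $\delta$, and the same holds for the first two $x$-derivatives. With $\beta=2e^{-13N}$, we obtain
\begin{equation*}
|u_x+e^{-y}\sin x|\le\beta,\qquad |u_{xx}+e^{-y}\cos x|\le\beta.
\end{equation*}

On $R_k$ we have $e^{-y}\ge e^{-4N}$ and $\cos x>1/2$. It follows that $u_{xx}\le-e^{-4N}/4$, and that $u_x$ has opposite signs on the two vertical sides. The set $\{u_x=0\}\cap R_k$ is therefore a smooth graph $x=x_k(y)$, and $v_k(y)=u(x_k(y),y)$ is the maximum of $u$ on the corresponding horizontal segment. Since $|u_x(2\pi k,y)|\le\beta$, Taylor's formula gives
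\begin{equation*}
0\le v_k(y)-u(2\pi k,y)\le2\beta^2e^{4N}=8e^{-22N}<\delta.
\end{equation*}
Consequently,
\begin{equation*}
\bigl|v_k(y)-e^{-y}-\delta e^{2\pi k}\cos y\bigr|<2\delta.
\end{equation*}
For $k>l$ we have $e^{2\pi k}-e^{2\pi l}>4$. Hence $v_k-v_l$ has sign $(-1)^j$ at $y=j\pi$ for $j=0,\ldots,N$.

Now take $p$ as in \eqref{ANSATZ}, and note that $\Real F'=u_x$. By \eqref{LIMIT}, for small $\epsilon$ the set $\Gamma\cap R_k$ is a smooth arc, which is $C^1$-close to the graph of $x_k$. Use the coordinates $(\Real w/\epsilon,\Imag w/2)$ in the source plane. By \eqref{ETA}, the image of this arc is $C^1$-close to the curve $y\mapsto(v_k(y),y)$. For a fixed small $\epsilon$, we thus obtain $N$ smooth arcs of the caustic, any two of which cross at least $N$ times. The same is true for every polynomial close to $p$.

We next make these intersections distinct and transversal. By Hermite interpolation, the values of $p$ and $p'$ at any three distinct points can be varied independently. The requirement that three distinct points lie on $\Gamma$ and have the same image therefore has codimension $7$ in $\poly_m\times\C^3$. The requirement that two distinct points lie on $\Gamma$, have the same image, and have the same value of $g$ has codimension $5$ in $\poly_m\times\C^2$. Both sets project to semialgebraic sets of positive codimension in $\poly_m$, and we perturb $p$ to avoid them. By \eqref{VELOCITY}, two arcs that meet with different values of $g$ are transversal. The caustic now has at least $N\binom N2$ distinct points at which two of its arcs cross transversally.

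These points persist when we apply Lemma~\ref{APPROXIMATION}(1), rescale, and pass to a stable lens in $\eqm_n$. The caustic of this lens is a compact semialgebraic curve, and so it is a finite planar graph. Since the lens is stable, every vertex has degree at least two. Each of our intersection points has degree at least four. By Euler's formula, the number of complementary regions exceeds the number of edges minus the number of vertices, which is
\begin{equation*}
\sum_{\text{vertices }w}\left(\frac{\deg w}{2}-1\right)\ge N\binom N2=\frac{N^2(N-1)}2.\qedhere
\end{equation*}
\end{proof}

\end{document}
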